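# Binding of every charged multiple-exciton complex in the strong-field limit of a quantum well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $K+1$ electrons and $K$ holes that share one Landau level and one subband profile in a quantum well of nonzero thickness. We prove that, for every $K$ and in every Landau level, the complex $X_K^-$ is stable against emission of an exciton once the field $B$ is strong enough. The number of its bound states diverges with the field, and all of them are dark. For the charged exciton this number is asymptotic to $\pi^{-1}(1+\sqrt3)\ln B$, whatever the profile of the well. At infinite field the whole series is bound at once, and each member has an Efimov-like tower of levels whose density we find exactly.

---

The ion $H^-$ has a single bound state [1], in part because the force between a charge and a neutral atom dies off quickly with distance. Its semiconductor analog in a strong magnetic field has seemed equally sparse. Palacios, Yoshioka, and MacDonald [2] used the hidden symmetry of the electron-hole Landau level [3] to argue that an electron and an exciton have just one bound state. They also proposed a series of dark complexes $X_K^-$, made of $K$ excitons and an electron, which map onto quantum Hall Skyrmions with $K$ reversed spins. Dzyubenko and Sivachenko [4] likewise found one bound state at zero thickness, and showed that magnetic translations keep it dark. The series has since been studied in mean-field theory [5], in wide wells [6], and variationally up to large $K$ by Gao and Khalaf [7]. The ground-state energy cannot increase with $K$ [7], but stability of $X_K^-$ requires a strict decrease, which trial energies alone cannot establish. To our knowledge the evidence for it beyond $K=1$ has been numerical or semiclassical. In this Letter we prove it for every $K$ in the strong-field limit of a well of fixed thickness, and we show that the states known so far are the first of an unbounded number.

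Consider $L=2K+1$ spin-aligned particles, with $s_j=1$ for electrons and $s_j=-1$ for holes. All occupy the Landau level with index $n$ and have the same density profile $\nu(z)$ across the well. Define the thickness by $1/w=\int\nu^2dz$. We measure lengths in the magnetic length $\ell$ and energies in $2e^2/w$, and put $b=w^2/\ell^2\propto B$. Averaging the Coulomb interaction over the profile gives exactly

$$
V(r)=\int_0^\infty\frac{dt}{2t}\,\mu(t/b)\,e^{-r^2/4t},\qquad 
\mu(t)=w\int\frac{dq_z}{2\pi}\,|\hat\nu(q_z)|^2e^{-tw^2q_z^2}. \tag{1}
$$

We use only that $\mu$ is continuous and nonincreasing, with $\mu(0)=1$ and $0\le\mu(t)\le Ct^{-1/2}$. The Rytova-Keldysh interaction [8], for which $\mu=e^t\,\mathrm{erfc}\sqrt t$, is therefore also covered. We include the limit $b=\infty$, where $V=-\ln r$ up to a constant.

The guiding centers obey $[R_{jx},R_{jy}]=is_j$. Relative to $K$ free excitons at rest and a free electron, the Hamiltonian is

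$$
H_K=-\sum_{i<j}s_is_j\,u(\mathbf R_i-\mathbf R_j),\qquad 
u(\mathbf r)=\int\frac{d^2q}{2\pi}\,v(q)\,(1-e^{i\mathbf q\cdot\mathbf r}), \tag{2}
$$

$$
v(q)=\frac{a(q)F(q)^2}{q^2},\qquad a(q)=q^2\int_0^\infty dt\,\mu(t/b)\,e^{-tq^2}. \tag{3}
$$

Here $F=L_n(q^2/2)e^{-q^2/4}$ is the Laguerre form factor. The exciton has binding energy $I=\int v\,d^2q/2\pi$ and dispersion $u(p)$. Since $0\le a\le1$ and $\int_0^\infty qF^2dq=1$ for every $n$, we have $0\le u(p)\le p^2/4$. At $b=\infty$, $u(p)=p^2/4+O(p^4)$.

The vector $\sum_js_j\mathbf R_j$ commutes with all differences $\mathbf R_i-\mathbf R_j$ and accounts for the Landau degeneracy of the complex [4,9]. We fix its state and work in the remaining internal space $\mathcal K_K$ of antisymmetric states. Let $E_K$ be the bottom of the spectrum of $H_K$, with $E_0=0$. Let $N_K(b,\epsilon)$ be the number of eigenvalues below $E_{K-1}-\epsilon$, counted with multiplicity, and put

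$$
c=\frac{1+\sqrt3}{\pi}\approx0.87 .
$$

We prove the following for every $K\ge1$, every $n$, and every profile.

(i) *There are $b_K<\infty$ and $\Delta_K>0$ such that $E_K\le E_{K-1}-\Delta_K$ for $b_K\le b\le\infty$. The spectrum below $E_{K-1}$ is then discrete, and all its eigenstates are exponentially localized and dark.*

(ii) *As $b\to\infty$, $\liminf N_K(b,0)/\ln b\ge c$. For $K=1$ the limit exists and equals $c$.*

(iii) *At infinite field, $N_K(\infty,\epsilon)/\ln(1/\epsilon)\to gc$ as $\epsilon\to0$, where $g$ is the degeneracy of the lowest level of $H_{K-1}$.*

In the notation of Ref. [2], $E_K=\epsilon_K-\epsilon_0$. Statement (i) therefore also shows that in a thick enough well each of the first $K$ spin reversals strictly lowers the interaction energy of a Skyrmion, in any Landau level.

The mechanism is simple. An exciton of momentum $\mathbf p$ carries a dipole $\hat z\times\mathbf p$, which couples to a nearby charge [10]. For $1\ll r\ll\sqrt b$ the field of a unit charge is $1/r$, whatever the structure of the complex carrying it. An exciton with angular momentum $-l$ then sees the potential $l^2/4r^2-l/r^2$. This is attractive for $l=1,2,3$, and it produces a geometric sequence of levels as in the Efimov effect [11]. The closest earlier result we know is that of Nishida [12], who found such levels, in the Born-Oppenheimer approximation, for three logarithmically interacting charges at zero field. There the attraction comes from polarization and the exponents depend on a mass ratio. Here they are pure numbers.

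We turn this picture into a proof by induction on $K$. Assume (i) for fewer excitons, and write $H=H_K$ and $E=E_{K-1}\le0$. Constants $C$ may depend on $K$, $n$, and $\mu$, but never on $b$. Inequalities are derived for rapidly decaying states and extend to the form domain by continuity. The localization and decay arguments adapt standard methods for Schrödinger operators [13].

The first step is to show that separating charges is costly. Let $P$ be the Landau level projector and $x=(\mathbf r_1,\dots,\mathbf r_L)$. Then $H=P\mathcal VP$, with $\mathcal V=\sum_{i<j}s_is_j[V(r_{ij})-I]$. The bracket has a finite limit as $b\to\infty$, and its derivative is at most $1/r$ in magnitude. Splitting Eq. (1) at $t=1$ and using $\int_0^\infty qF^2e^{-tq^2}dq=1/2t+O(t^{-2})$ gives

$$
\mathcal V=\mathcal V_0+\int_1^\infty\frac{dt}{4t}\,\mu(t/b)\,\mathcal E_t,\qquad 
\mathcal E_t=\sum_{i,j}s_is_je^{-r_{ij}^2/4t}-1, \tag{4}
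$$

where $|\mathcal V_0|\le C+\sum_{i<j}\max(0,-\ln r_{ij})$. Gaussians are positive definite, so $-1\le\mathcal E_t\le L^2$.

Pair each hole with a different electron so as to minimize the longest pair distance, and call that distance $D(x)$. Moving each hole onto its partner makes $\mathcal E_t$ vanish, so $|\mathcal E_t|\le CD/\sqrt t$.

For $t<D^2$, fix a small $\delta$ and suppose that no ratio $r_{ij}/\sqrt t$ lies in $[\delta,1/\delta]$. This excludes only a set of $\ln t$ of bounded measure. The particles then fall into well separated groups of diameter less than $\delta\sqrt t$, with integer charges $Q_a$ summing to one. For small enough $\delta$, $\mathcal E_t\ge\sum_aQ_a^2-2$. Some $Q_a$ must be negative, since otherwise the holes could be paired within their groups and $D<\delta\sqrt t$. Hence $\sum_aQ_a^2\ge3$ and $\mathcal E_t\ge1$. It follows that

$$
\tfrac14\omega-C\le\mathcal V-\mathcal V_0\le C\omega,\qquad 
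\omega(x)=1+\int_1^{1+D^2}\frac{dt}{t}\,\mu(t/b). \tag{5}
$$

To pass to operators, let $k(x)=Ce^{-|x|^2/8}$, which dominates the kernel of $P$ with room to spare. If $|A(x,x')|\le\beta k(x-x')$ and $W\ge0$, the Schwarz inequality gives

$$
\int W|A\Psi|^2\le C\beta^2\int(k*W)|\Psi|^2. \tag{6}
$$

Since $\omega$ is Lipschitz and the logarithm is locally integrable, $k*|\mathcal V_0|\le C$ and $k*(\omega+|\mathcal V|)\le C\omega$. Write $\|\Psi\|_\omega^2=\int\omega|\Psi|^2$. Taking $A=P$, we find for any state in the Landau level

$$
\tfrac14\|\Psi\|_\omega^2-C\|\Psi\|^2\le\langle\Psi|H|\Psi\rangle\le\int|\mathcal V||\Psi|^2\le C\|\Psi\|_\omega^2 . \tag{7}
$$

Taking $A=[P,\chi]$, where $|\chi|\le1$ has Lipschitz constant $\beta\le1$, shows that $\chi\Psi$ may be replaced by $P\chi\Psi$ in expectation values of $1$, $\omega$, or $\mathcal V$. The error is $O(\beta)\|\Psi\|_\omega^2$.

The second step locates the threshold for breakup. Let $r_*$ be the largest $r_{ij}$. For a division $\alpha$ of the particles into two clusters, let $\delta_\alpha$ be the distance between the clusters. Projecting on the longest separation shows that some $\delta_\alpha\ge r_*/L$. Let $\varphi$ be a ramp that rises from $0$ to $\pi/2$ on $[1,2]$, and take $\zeta_\alpha\propto\varphi(2L\delta_\alpha/r_*)$ with $\sum_\alpha\zeta_\alpha^2=1$. For large $\lambda$ define

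$$
\begin{aligned}
\chi_\infty&=\sin\varphi(D/\lambda),\\
\chi_0&=\cos\varphi(D/\lambda)\cos\varphi(r_*/\lambda^2),\\
\chi_\alpha&=\cos\varphi(D/\lambda)\sin\varphi(r_*/\lambda^2)\,\zeta_\alpha .
\end{aligned}
$$

Their squares sum to one and their gradients are $O(1/\lambda)$. On the support of $\chi_\infty$, the coefficient $\omega/4-C$ in Eq. (7) exceeds one once $\lambda$ and $b$ are large.

On the support of $\chi_\alpha$ we have $D\le2\lambda$ and $\delta_\alpha\ge\lambda^2/2L$. Every hole thus lies in the same cluster as its partner, and one cluster consists of $j\ge1$ neutral pairs. Within a distance $\lambda$ of this support, the intercluster part of $\mathcal V$ is a sum of dipole energies of order $\lambda/\lambda^2$. Farther away it grows at most linearly, apart from integrable logarithms. By Eq. (6) its expectation value in $\Phi_\alpha=P\chi_\alpha\Psi$ is $O(1/\lambda)\|\Psi\|^2$. With $H_\alpha$ the Hamiltonian of the decoupled clusters, we obtain

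$$
\langle\Psi|H-E|\Psi\rangle\ge\sum_\alpha\langle\Phi_\alpha|H_\alpha-E|\Phi_\alpha\rangle+\|\chi_\infty\Psi\|^2-C\|\chi_0\Psi\|^2-\frac C\lambda\|\Psi\|_\omega^2 . \tag{8}
$$

The neutral cluster has Hamiltonian $\frac12\int v\,\rho_{\mathbf q}^\dagger\rho_{\mathbf q}\,d^2q/2\pi\ge0$, where $\rho_{\mathbf q}=\sum_is_ie^{i\mathbf q\cdot\mathbf R_i}$. Since $\Phi_\alpha$ is antisymmetric within each cluster, $H_\alpha\ge E_{K-j}\ge E$ on it.

On $\mathcal K_K$ the operator $P\sum r_{ij}^2P$ is a harmonic oscillator Hamiltonian in the internal variables. Restriction to a region of bounded $r_*$ is therefore a compact map. For a normalized sequence of bounded energy that tends weakly to zero, Eqs. (7) and (8) give $\liminf\langle H\rangle\ge E-C/\lambda$. As $\lambda$ is arbitrary, the spectrum below $E$ is discrete.

The same inequality gives localization. Let $\Psi$ be a normalized eigenstate with energy $E'\le E-\Delta$. Put $\Theta=\exp[\beta\min(r_*,\Lambda)]$ and $\Phi=P\Theta\Psi$. The kernels of $[P,\Theta]\Theta^{-1}$ and $\Theta^{-1}[P,\Theta^2]\Theta^{-1}$ are bounded by $C\beta k$. Testing the eigenvalue equation against $P\Theta^2\Psi$ and using Eq. (6) gives, for small $\beta$,

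$$
\langle\Phi|H-E'|\Phi\rangle=O(\beta)\|\Phi\|_\omega^2 .
$$

Equation (7) now implies $\|\Phi\|_\omega\le C\|\Phi\|$, and Eq. (8) implies

$$
(\Delta-C\beta-C/\lambda)\|\Phi\|^2\le C\|\chi_0\Phi\|^2\le C\big(e^{2\beta\lambda^2}+\beta\|\Phi\|\big)^2 .
$$

Choose $\lambda$ large and $\beta$ small, and let $\Lambda\to\infty$. Then $\|e^{\beta r_*}\Psi\|$ is bounded, with a bound that depends on $\Delta$ but not on $b$. Because $\mathbf R_i-\mathbf R_j=P(\mathbf r_i-\mathbf r_j)P$, Eq. (6) then bounds all moments of the internal guiding-center variables. By the induction hypothesis, this applies uniformly in $b$ to the ground states of $H_{K-1}$.

The third step is to derive the Hamiltonian of one added exciton. Single out an electron $e$ and a hole $h$, and call the other particles the core. Define

$$
\mathbf R_c=\sum_{\rm core}s_j\mathbf R_j,\quad \boldsymbol\xi_j=\mathbf R_j-\mathbf R_c,\quad \mathbf Y=\mathbf R_h-\mathbf R_c,\quad \hat z\times\mathbf p=\mathbf R_e-\mathbf R_h .
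$$

The vectors $\mathbf Y$ and $\mathbf p$ are an ordinary position and momentum, and they commute with the $\boldsymbol\xi_j$. Thus $\mathcal K_K$ is a subspace of $\mathcal K_{K-1}\otimes L^2(d^2p)$, and Eq. (2) becomes exactly

$$
H=H_{K-1}+u(p)+U,\qquad 
(U\Phi)(\mathbf p)=\int\frac{d^2p'}{2\pi}\,v(q)\,\big(e^{i\mathbf p'\wedge\mathbf p}-1\big)\,\sigma_{\mathbf q}\Phi(\mathbf p'). \tag{9}
$$

Here $\mathbf q=\mathbf p-\mathbf p'$, $\sigma_{\mathbf q}=\sum_{\rm core}s_je^{-i\mathbf q\cdot\boldsymbol\xi_j}$, and $\mathbf p'\wedge\mathbf p=\hat z\cdot(\mathbf p'\times\mathbf p)$.

Let $\mathcal G$ be the ground space of $H_{K-1}$ if $b=\infty$, and the span of any one ground state otherwise. Let $\mathcal F=\mathcal G\otimes L^2(p\le\kappa)$ with $\kappa\le1$. For $f\in\mathcal F$ write $y=pf$. Let $J$ be $\sqrt{K(K+1)}$ times the antisymmetrizer. Then $J^\dagger J=1+\mathcal X$, where $\mathcal X$ is a signed sum of permutations that exchange $e$, $h$, or both with core particles. Also $(H-E)Jf=J(u+U)f$, so

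$$
\langle Jf|H-E|Jf\rangle=\langle f|u+U|f\rangle+\langle f|\mathcal X(u+U)f\rangle . \tag{10}
$$

We will often use the fact that an operator of Hilbert-Schmidt norm $C$ has norm at most $\eta$ on a subspace of codimension at most $C^2/\eta^2$. Below, "bounded codimension" means bounded independently of $b$ and $\epsilon$.

In the direct term of Eq. (10), the core has unit charge and bounded moments. The compression of $F^2\sigma_{\mathbf q}$ to $\mathcal G$ is therefore $1+O(q)$. Moreover $|\mathbf p\wedge\mathbf p'|\le q\min(p,p')$. Expanding the exponential in Eq. (9), we find that the kernel of $\langle f|U|f\rangle$, as a form in $y$, is

$$
-a(q)\,\mathcal B(\mathbf p,\mathbf p')+O\!\left(\frac1{\max(p,p')}\right),\qquad 
\mathcal B(\mathbf p,\mathbf p')=\frac{i\,\mathbf p\wedge\mathbf p'}{2\pi q^2\,p\,p'} . \tag{11}
$$

The remainder is square integrable on the disk, and hence Hilbert-Schmidt. We write $\mathcal B_b$ for the operator with kernel $a\mathcal B$.

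For the exchange term, let $\|\Phi\|_*^2=\sum_Z\|Z\Phi\|^2$, where $Z$ runs over monomials of degree at most two in $\boldsymbol\xi_j$ and $\mathbf p$. Each permutation $\pi$ in $\mathcal X$ turns the division into core and pair into a different division, and the two divisions together connect all the particles. Consequently $\mathbf Y=\mathbf A+\pi\mathbf A'\pi^{-1}$, with $\mathbf A$ and $\mathbf A'$ linear in $\boldsymbol\xi_j$ and $\mathbf p$. Write $f=(1+Y^2)\tilde f$, expand $Y^2$, and let $\mathbf A$ act to the left and $\mathbf A'$ to the right. All commutators are numbers, so

$$
|\langle f|\mathcal X\Phi\rangle|\le C\,\|\tilde f\|_*\,\|\Phi\|_* . \tag{12}
$$

The map $f\mapsto\tilde f$, with the norm $\|\cdot\|_*$ on its range, is Hilbert-Schmidt because $(1+Y^2)^{-1}$ is square integrable and $p\le1$. Thus $J^\dagger J-1$ is Hilbert-Schmidt on $\mathcal F$.

The map $y\mapsto\tilde f$ is also Hilbert-Schmidt once we impose the finitely many conditions $\int f\,d^2p=0$. Indeed, the position-space form of $f$ is then $\int(e^{i\mathbf p\cdot\mathbf Y}-1)\,y\,d^2p/2\pi p$. The squared norm of this kernel at fixed $\mathbf Y$ is at most $C\ln(2+Y)$, and those of its $\mathbf Y$ derivatives are bounded.

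Finally, $\|(u+U)f\|_*\le C\|y\|$. This holds because $|e^{i\mathbf p'\wedge\mathbf p}-1|\le qp'$, each term of $U$ shifts $\boldsymbol\xi_j$ and $\mathbf p$ by $O(q)$, and $\int q(1+q^2)v\,d^2q\le C$.

Collecting these estimates, for each $\eta>0$ there is a subspace of $\mathcal F$ of bounded codimension on which

$$
\Big|\langle Jf|H-E|Jf\rangle-\langle y|\,u/p^2-\mathcal B_b\,|y\rangle\Big|\le\eta\|y\|^2,\qquad 
\tfrac12\|f\|^2\le\|Jf\|^2\le2\|f\|^2. \tag{13}
$$

The structure of the core and the Pauli principle have both dropped out.

The fourth step is to count levels. The operator $\mathcal B$ is scale invariant and can be diagonalized exactly, as in the theory of the Efimov effect [14]. Let $\tau=\ln p$ and let $\theta$ be the polar angle. On $L^2(d\tau\,d\theta)$ its kernel is

$$
-\frac{i}{4\pi}\,\frac{\sin(\theta-\theta')}{\cosh(\tau-\tau')-\cos(\theta-\theta')}
=-\frac{i}{2\pi}\sum_{l\ge1}e^{-l|\tau-\tau'|}\sin l(\theta-\theta'). \tag{14}
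$$

This kernel is absolutely integrable. In the channel $e^{-il\theta}$ it equals $l/(l^2-\partial_\tau^2)$ for $l\neq0$, and it vanishes for $l=0$. In particular $\|\mathcal B\|=1$.

Restrict $\mathcal B$ to an annulus $p_0\le p\le\kappa$, and put $S=\ln(\kappa/p_0)$. In each channel it becomes $l$ times a Green's function with Robin boundary conditions, whose eigenvalues interlace the Dirichlet and Neumann ones. The number of eigenvalues above $z=\frac14+O(\eta)$ is therefore

$$
\frac S\pi\sum_{l=1}^4(l/z-l^2)_+^{1/2}+O(1)=2S\,\big[c+O(\sqrt\eta)\big]+O(1), \tag{15}
$$

because $\sqrt{l(4-l)}$ takes the values $\sqrt3,\,2,\,\sqrt3,\,0$.

Next choose $t_\eta>0$ with $\mu(t_\eta)\ge1-\eta$, so that $1-a(q)\le\eta+e^{-t_\eta bq^2}$. On the annulus $|\mathcal B(\mathbf p,\mathbf p')|\le1/2\pi qp_0$. Schur's test then gives

$$
\|\mathcal B_b-\mathcal B\|\le C\eta+\frac{C}{p_0\sqrt{t_\eta b}} . \tag{16}
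$$

Put $T=\min(b,1/\epsilon)$ and $p_0=A_\eta T^{-1/2}$. Take $A_\eta$ so large that Eq. (16) is $O(\eta)$ and $\epsilon/p_0^2\le\eta$. For $y$ supported on the annulus and in the subspace of Eq. (13),

$$
\langle Jf|H-E+\epsilon|Jf\rangle\le\langle y|\tfrac14+C\eta-\mathcal B|y\rangle .
$$

The min-max principle and Eq. (15) yield

$$
N_K(b,\epsilon)\ge(\dim\mathcal G)\,(c-C\sqrt\eta)\ln T-C_\eta . \tag{17}
$$

This gives the lower bounds in (ii) and (iii). For fixed small $\eta$, the right side is positive when $\epsilon$ is a small enough constant and $b$ is large. That provides $\Delta_K$ and $b_K$ and closes the induction.

The last step is to show that no other states contribute to the leading count. Suppose that $b=\infty$, or that $K=1$ and $b$ is large. In both cases $\mathcal F$ does not depend on $b$. Choose $\kappa$ so that $u\ge(\frac14-\eta)p^2$ for $p\le\kappa$. For $p\ge\kappa$, $u$ has a positive lower bound, uniform in $b$ because $u$ increases with $b$.

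Let $\Pi_\alpha$ project on the copy of $\mathcal F$ belonging to the division $\alpha$ when $j=1$, and set $\Pi_\alpha=0$ when $j\ge2$. By the induction hypothesis, $H_\alpha-E\ge2\gamma(1-\Pi_\alpha)$ for some $0<\gamma\le\frac12$.

Let $\Psi^\perp$ be orthogonal to $J\mathcal F$, so that $\Pi_\alpha\Psi^\perp=0$ for all $\alpha$. For $j=1$, the function $\chi_\alpha$ equals one wherever $r_*>2\lambda^2$ and both clusters have diameter below $\lambda$. States in the range of $\Pi_\alpha$ have bounded mean square cluster diameters. Chebyshev's inequality therefore gives

$$
\|\Pi_\alpha P\chi_\alpha\Psi^\perp\|=\|\Pi_\alpha P(1-\chi_\alpha)\Psi^\perp\|\le\|1_{r_*\le2\lambda^2}\Psi^\perp\|+\frac C\lambda\|\Psi^\perp\| .
$$

Insert this in Eq. (8), take $\lambda$ large, and use Eq. (7) and the compactness of the restriction. On a subspace of bounded codimension we obtain

$$
\langle\Psi^\perp|H-E|\Psi^\perp\rangle\ge\gamma\|\Psi^\perp\|^2 . \tag{18}
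$$

The space $J\mathcal F$ is closed, since $J^\dagger J-1$ is compact on $\mathcal F$. Every state is thus uniquely $\Psi=Jf+\Psi^\perp$ with $f$ orthogonal to the kernel of $J$. Because $uf\in\mathcal F$, the cross term in the energy is just $2\,\mathrm{Re}\langle\Psi^\perp|JUf\rangle$.

The map $y\mapsto Uf$ has kernel bounded by $Cqv(q)$. Its part with $q<q_0$ has norm $O(q_0)$, and the rest is Hilbert-Schmidt. Hence $\|JUf\|\le\sqrt{\eta\gamma}\,\|y\|$ on a subspace of bounded codimension. There the cross term is at most $\gamma\|\Psi^\perp\|^2+\eta\|y\|^2$ in magnitude. Equations (13) and (18) now give, on a subspace of bounded codimension,

$$
\langle\Psi|H-E+\epsilon|\Psi\rangle\ge\Big\langle y\Big|\,\tfrac14-3\eta+\frac{\epsilon}{2p^2}-\mathcal B_b\,\Big|y\Big\rangle . \tag{19}
$$

For $b=\infty$ and small $\eta$, only the channels $l=1,\dots,4$ can make the right side negative. Split each at $p_0=\sqrt{\epsilon/2}$. The inner part is nonnegative because $\|\mathcal B\|=1$. It is coupled to the annulus by an operator of rank two, since $e^{-l|\tau-\tau'|}$ factorizes. Equation (15) then gives $N_K\le g(c+C\sqrt\eta)\ln(1/\epsilon)+C_\eta$, which completes (iii).

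For $K=1$ and $\epsilon=0$, split at $p_0=A_\eta b^{-1/2}$ instead. The decay of $\mu$ gives $a\le Cq\sqrt b$. For $p'<p_0$ the kernel of $\mathcal B_b$ is thus at most $C\sqrt b/\max(p,p')$ when $p<2p_0$, and at most $C/p^2$ when $p>2p_0$. Everything outside the annulus block therefore has Hilbert-Schmidt norm bounded independently of $b$. Equations (15) and (16) give $N_1\le(c+C\sqrt\eta)\ln b+C_\eta$, which completes (ii).

For $K=1$ the argument can be run separately for each internal angular momentum $M=-l$. At infinite field the $m$th binding energy in the channel $l=1,2,3$ then behaves as $\exp[-2\pi m/\sqrt{l(4-l)}+o(m)]$.

The lowest Landau level offers an elementary check. There $u(p)=\frac12\int_0^1(1-e^{-tp^2/2})\,dt/t$ at $b=\infty$. For odd $l$, the state $(p_x-ip_y)^le^{-p^2/2}$ is antisymmetric. Its two electrons have relative angular momentum $l$, for which $\langle u\rangle=\frac12(\ln2+\sum_{j\le l}1/j)$. Its energy is

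$$
\langle H_1\rangle=\ln\tfrac32-\tfrac12\ln2+\sum_{j=1}^l\frac1j\Big[\tfrac12-\big(\tfrac23\big)^j\Big]. \tag{20}
$$

This is negative for $l=1$, the familiar dark triplet, and also for $l=3$ (Table I).

**Table I.** The three towers of the charged exciton at infinite field. The last column is the lower bound from Eq. (20) on the largest binding energy for $n=0$, in units of $2e^2/w$.

| $M$ | Exponent | Asymptotic mean ratio of successive levels | Binding energy |
|---|---|---|---|
| $-1$ | $\sqrt3$ | $e^{2\pi/\sqrt3}\approx37.6$ | $>0.107$ |
| $-2$ | $2$ | $e^{\pi}\approx23.1$ | |
| $-3$ | $\sqrt3$ | $e^{2\pi/\sqrt3}\approx37.6$ | $>0.012$ |

It remains to show that all these states are dark, for which we use the hidden-symmetry argument of Ref. [2] in the form supplied by Eq. (9). The recombination operator $\sum_me_mh_m$ contracts a pair with the state $\mathbf R_e=\mathbf R_h$, so it maps $\Psi$ to a multiple of $\Psi(\mathbf p=0)$. A bound state of energy $E'<E$ has finite moments of all orders and is smooth in $\mathbf p$. At $\mathbf p=0$ both $u$ and the kernel of $U$ vanish. The eigenvalue equation there reads $(H_{K-1}-E')\Psi(0)=0$. Since $H_{K-1}\ge E$, this forces $\Psi(0)=0$ and completes (i).

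These results concern the model with one Landau level and one fixed subband profile. It describes a real well at large $b$ when $\ell\ll w$ and $w\ln b$ is small compared with the effective Bohr radius. We have not estimated $b_K$, and we have not settled whether every $X_K^-$ is bound at exactly zero thickness, where $b=0$. The single bound state found numerically in that case [2,4] is consistent with (ii), which shows that such uniqueness does not follow from the hidden symmetry. In any symmetric well of nonzero thickness the model predicts an unending sequence of new dark levels as the field grows, on average one for each increase of $B$ by the factor $e^{1/c}\approx3.2$.
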